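\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}
\title{\bf Preserving the 2-Edge-Connected Blocks of a Directed Graph: Ratio 2 in Linear Time and Below 2 in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a strongly connected directed graph, problem \textsf{2EC-B} asks for a smallest strongly connected spanning subgraph with the same $2$-edge-connected blocks. In problem \textsf{2EC-B-C} the $2$-edge-connected components must be kept as well. Georgiadis, Italiano, Papadopoulos and Parotsidis gave $4$-approximation algorithms for both. We give a $2$-approximation algorithm that runs in linear time (for \textsf{2EC-B-C}, once the components are known). Its analysis determines the largest possible size of a minimal solution to \textsf{2EC-B}, and shows that every minimal solution is $2$-approximate. This answers a question of those authors. We also give a deterministic polynomial-time algorithm with ratio $37/19<2$ for both problems.
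\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a strongly connected directed graph (digraph) with $n\ge 2$ vertices and $m$ edges. Parallel edges are allowed. Two vertices are \emph{$2$-edge-connected} if each has two edge-disjoint paths to the other. This relation partitions $V$ into the \emph{$2$-edge-connected blocks} of $G$, or \emph{blocks} for short. A block is \emph{trivial} if it has one vertex. The paths between two vertices of a block may leave the block. Hence the blocks can differ from the \emph{$2$-edge-connected components}, which are the maximal $2$-edge-connected subgraphs.

We study two NP-hard problems from~\cite{GIPP}. Each asks for a strongly connected spanning subgraph of $G$ with as few edges as possible, which must have:
\begin{itemize}
\item[(i)] the same blocks as $G$ (\textsf{2EC-B});
\item[(ii)] the same blocks and the same $2$-edge-connected components as $G$ (\textsf{2EC-B-C}).
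\end{itemize}
We call a feasible solution to \textsf{2EC-B} a \emph{certificate} of $G$, and write $\OPT$ for the minimum number of edges in a certificate. Let $n'$ be the number of vertices in nontrivial blocks, and let $L=n+n'$. Summing indegrees gives
\begin{equation}\label{eq:lb}
\OPT\ge L .
\end{equation}

\subsection{Related work}

Jaberi~\cite{Jaberi} gave algorithms for problems of this kind whose ratio grows with the number of strong bridges. Certificates with $O(n)$ edges can be computed in linear time~\cite{2ECB,GIP}. Georgiadis, Italiano, Papadopoulos and Parotsidis~\cite{GIPP} obtained a certificate with at most $4n+2n'-2$ edges, and with it ratio $4$ for \textsf{2EC-B} and \textsf{2EC-B-C}. We know of no later improvement. They also studied algorithms, called \textsf{Test2ECB} and \textsf{Hybrid}, that delete edges until a minimal certificate remains. They proved ratio $4$ for these, and left open whether the true ratio is $2$.

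More is known when all pairs of vertices have the same requirement. For the smallest strongly connected spanning subgraph, Hajiaghayi and Yun~\cite{HY} recently obtained ratio $3/2-\varepsilon$ for a small constant $\varepsilon>0$. For the smallest $k$-edge-connected spanning subgraph, Laekhanukit et al.~\cite{LGS} obtained ratio $1+1/k$, which is sharpened in~\cite{HY} to $1+3/(4k)$. These results do not cover paths that must be routed through vertices of lower connectivity, which is the main difficulty in \textsf{2EC-B}.

\subsection{Our results}

We prove the following.
\begin{itemize}
\item A certificate with at most $2L-2$ edges, and at most $2L-4$ if $n'>0$, can be computed in linear time. This gives ratio $2$ for both problems (Theorem~\ref{thm:two}).
\item Every minimal certificate obeys the same bounds, and they are tight for all $n$ and $n'$. The ratio of \textsf{Test2ECB} and \textsf{Hybrid} is therefore exactly $2$ (Corollary~\ref{cor:minimal}).
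\item Both problems have a deterministic polynomial-time $37/19$-approximation algorithm (Theorem~\ref{thm:below}).
\end{itemize}
We build on several earlier ideas. Our decomposition reorganizes the two levels of auxiliary graphs of~\cite{2ECB} into a single tree. Our spanning trees come from the low-high orders of Georgiadis and Tarjan~\cite{GT}. Extending given edges by one more edge per vertex was done in~\cite{BCR,GIK}. Starting from a matching follows Cheriyan and Thurimella~\cite{CT}. We bound the matching by intersecting two subgraphs of an optimal solution, an argument that appears for strong connectivity in~\cite{HY}.

Section~\ref{sec:prelim} collects the tools that we need. Section~\ref{sec:alg} presents the algorithms and their analysis, and Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

For a subgraph $H$ we write $|H|$ for its number of edges. Contractions discard loops and keep parallel edges, and an edge keeps its identity when it is contracted into a smaller graph. The reverse of $G$ is $G^R$.

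\paragraph{Flow graphs, dominators, and low-high orders.}
In a \emph{flow graph} $G(s)$ all vertices are reachable from the start vertex $s$. Vertex $u$ \emph{dominates} $v$ if it lies on all paths from $s$ to $v$. This is the ancestor relation of the \emph{dominator tree}, in which the parent of $v$ is denoted by $d(v)$. An edge $(u,v)$ is a \emph{bridge} of $G(s)$ if it lies on all paths from $s$ to $v$. It is \emph{usable} if some path from $s$ to $u$ avoids $v$. Dominators and bridges can be found in linear time~\cite{BGKRTW,ILS}.

A preorder $<$ of the dominator tree is \emph{low-high} if for every $v\ne s$ either $(d(v),v)$ is an edge, or there are edges $(u,v)$ and $(w,v)$ such that $u<v<w$ and $w$ is not a descendant of $v$. Every flow graph has a low-high order, and one can be computed in linear time~\cite{GT}.

Subdivide every edge $e$ of $G$ by a new vertex, also called $e$. Let $<_1$ be a low-high order of the resulting flow graph. Let $<_2$ be the preorder obtained by reversing every list of children. Then $x$ precedes $y$ in both orders if and only if $x$ properly dominates $y$. Call an edge $e=(u,v)$ of $G$ \emph{$i$-forward} if $e<_i v$. In that case $u<_i e<_i v$, since $u$ dominates $e$. The next lemma restates the construction of independent spanning trees in~\cite{GT}.

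\begin{lemma}\label{lem:orders}
Every vertex $v\neq s$ has an entering $i$-forward edge for each $i\in\{1,2\}$. Every usable edge is $i$-forward for some $i$. If $T_i$ consists of one $i$-forward edge entering each $v\ne s$, then $T_1$ and $T_2$ are spanning trees, and their paths from $s$ to any vertex $v$ share only edges that lie on all paths from $s$ to $v$.
\end{lemma}
\begin{proof}
The first claim is the low-high property, because a non-descendant $w$ of $v$ with $v<_1w$ satisfies $w<_2v$. If $e=(u,v)$ is usable then $v$ does not dominate $e$, so $e<_iv$ for some $i$. Paths in $T_i$ increase in $<_i$, so $T_i$ is a spanning tree. An edge on both tree paths to $v$ precedes $v$ in both orders, so it dominates $v$.
\end{proof}

Thus we may \emph{prescribe} one usable entering edge at any number of vertices, and require that each prescribed edge belongs to $T_1$ or $T_2$.

\paragraph{Networks.}
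Let $B$ be a set of vertices, called \emph{terminals}, with a root $r\in B$. Suppose that there are two edge-disjoint paths from $r$ to every other terminal. Discard the vertices not reachable from $r$, and take trees $T_1,T_2$ as in Lemma~\ref{lem:orders} with start vertex $r$. The union of their paths from $r$ to the terminals is an \emph{out-network}. It contains two edge-disjoint paths from $r$ to every other terminal. Each such terminal has exactly two entering edges in it, one from each tree. An \emph{in-network} is defined in the same way in the reverse graph.

Call an edge \emph{out-critical} if, after its deletion, some terminal no longer has two edge-disjoint paths from $r$. \emph{In-critical} edges are defined symmetrically.

\begin{lemma}\label{lem:critical}
At most two out-critical edges enter any vertex. If two do, then no other edge entering that vertex is usable.
\end{lemma}
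\begin{proof}
Every choice of $T_1\cup T_2$ contains all out-critical edges and has indegree at most two. It can be chosen to contain any given usable edge.
\end{proof}

\paragraph{Thin sets.}
A nonempty proper subset of the vertices is \emph{in-thin} if exactly one edge enters it, \emph{out-thin} if exactly one edge leaves it, and \emph{thin} in either case. By Menger's theorem, two vertices of a strongly connected digraph are in the same block if and only if no thin set separates them.

\paragraph{Condensed graph.}
Contracting every $2$-edge-connected component of $G$ gives the \emph{condensed graph}. The following reduction is implicit in~\cite{GIPP}.

\begin{lemma}\label{lem:condensed}
The union of $\alpha$-approximate certificates of the condensed graph and of each $2$-edge-connected component is an $\alpha$-approximate solution to \textsf{2EC-B-C}.
\end{lemma}
\begin{proof}
A spanning subgraph $H$ has the same components as $G$ if and only if it contains a certificate of each component. Suppose that it does. Then a set with at most one entering edge, in $H$ or in $G$, cannot split a component. So $H$ is a certificate of $G$ if and only if its edges between components form a certificate of the condensed graph. Hence \textsf{2EC-B-C} consists of independent instances of \textsf{2EC-B} on disjoint edge sets.
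\end{proof}

\section{Approximation algorithms}\label{sec:alg}

By Lemma~\ref{lem:condensed} it is enough to treat \textsf{2EC-B}. We first cut $G$ into pieces that each hold at most one block. All our algorithms assemble certificates of these pieces.

\subsection{Decomposing along thin sets}

Let $X$ be an in-thin set of a strongly connected digraph $J$, with entering edge $e$. To \emph{split} $J$ along $X$ (or along its complement) is to replace $J$ by two digraphs. In the first, $X$ is contracted into a vertex of indegree one, called a \emph{fork}. In the second, the complement of $X$ is contracted into a vertex of outdegree one, called a \emph{funnel}. These two \emph{auxiliary} vertices are \emph{twins}, and $e$ is the \emph{bridge} of each.

\begin{lemma}\label{lem:split}
Let $H$ be a spanning subgraph of $J$ whose two images under the split are strongly connected. Then $H$ is strongly connected. Two vertices on the same side of $X$ are $2$-edge-connected in $H$ if and only if they are $2$-edge-connected in the image that contains them.
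\end{lemma}
\begin{proof}
Let $e=(u,v)$. The hypothesis implies that $e\in H$, that $v$ reaches all of $X$ within $H[X]$, and that every vertex outside $X$ reaches $u$ within $H\setminus X$. So a path through the new auxiliary vertex of either image expands to a path of $H$. Hence the vertices on each side are mutually reachable in $H$. Since $H$ has edges in both directions between the sides, it is strongly connected.

Of two edge-disjoint paths in an image, at most one visits the new auxiliary vertex, so they stay edge-disjoint when expanded. The converse holds because contraction does not reduce connectivity.
\end{proof}

A \emph{decomposition} of $G$ is a collection of digraphs, called \emph{pieces}, obtained from $G$ by repeated splits. Joining the pieces that contain twins gives a tree. Every vertex of $G$ occurs in exactly one piece, where it is called \emph{ordinary}. An auxiliary vertex $x$ stands for the thin set $V_x\subseteq V$ of ordinary vertices that lie beyond its tree edge.

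No block meets two pieces. The decomposition is \emph{complete} if no piece contains ordinary vertices of two blocks. A piece of a complete decomposition is \emph{nontrivial} if it contains a nontrivial block. Every auxiliary vertex is a trivial block of its piece. Induction with Lemma~\ref{lem:split} shows that
\begin{equation}\label{eq:glue}
\text{$H$ is a certificate of $G$ if and only if its image in every piece $J$ is a certificate of $J$.}
\end{equation}

An edge can occur in many pieces. To obtain linear time we allow a class of parallel edges in a piece to be represented by just two of them. This changes neither strong connectivity nor the thin sets.

\begin{lemma}\label{lem:decomp}
A complete decomposition, represented in this way, can be computed in $O(m+n)$ time.
\end{lemma}
\begin{proof}
We use three rounds, modeled on the algorithm of~\cite{2ECB}.

\emph{Round 1.} Choose any start vertex $s_0$. For every bridge $(u,v)$ of $G(s_0)$, the set of vertices dominated by $v$ is in-thin. These sets form a laminar family, and we split along all of them. Each piece $J$ has a top ordinary vertex $\rho$, which is $s_0$ or the head of a bridge, and which dominates the other ordinary vertices of $J$.

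We claim that an in-thin set that contains an ordinary vertex $x$ of $J$ also contains $\rho$. Otherwise its entering edge occurs after $\rho$ on every simple path from $s_0$ to $x$. This edge is then a bridge of $G(s_0)$ whose head is a proper descendant of $\rho$ and dominates $x$. So $x$ is not ordinary in $J$, a contradiction.

\emph{Round 2.} For each piece $J$, apply Round 1 to $J^R(\rho)$. Let $J'$ be a resulting piece, with the original edge directions, and let $\rho'$ be its top vertex. If $\rho'\neq\rho$, then $\rho$ has been contracted into a fork $z$ of $J'$ with bridge $e=(\rho',z)$.

Suppose that an in-thin set $Y$ of $J'$ separates two ordinary vertices. By the claim, $Y$ contains $\rho$ or the vertex into which $\rho$ was contracted. By the claim for $J^R(\rho)$, the complement of $Y$ contains $\rho'$. So $\rho'\ne\rho$, and $e$ is the edge that enters $Y$. Therefore, if $\rho'=\rho$ then all ordinary vertices of $J'$ are in one block. If $\rho'\neq\rho$, the same holds for the ordinary vertices in any one strongly connected component of $J'\setminus e$.

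\emph{Round 3.} If $\rho'\neq\rho$, sort the strongly connected components of $J'\setminus e$ topologically. Each nonempty proper prefix is entered only by $e$. We split along all of these prefixes, and the decomposition becomes complete.

Each round splits along a laminar family of in-thin sets (in the reverse graph for Round 2). View the family as a rooted tree. In these families, an edge that enters a member occurs only as the bridge of new auxiliary vertices. Any other edge $(x,y)$ runs from the piece of $x$ up the tree to the piece of $y$. We store it in these two pieces; one depth-first traversal finds, for all such edges, the child of the piece of $y$ that contains $x$. In the pieces strictly in between, the edge goes from the auxiliary vertex of a child to that of the parent. To represent these parallel classes, it suffices to keep for each member the two leaving edges whose heads are highest in the tree. These are computed bottom-up. So each round takes linear time and has output of linear size.
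\end{proof}

In a nontrivial piece, the terminals will be the vertices of its block $B$, with a fixed root $r\in B$. We use the following facts repeatedly.
\begin{description}
\item[(F1)] Of two edge-disjoint paths between terminals, at least one avoids any given auxiliary vertex.
\item[(F2)] The union of an out-network and an in-network is strongly connected on its own vertices. It extends to a certificate of the piece by adding one entering and one leaving edge for each missing vertex, and one of these two is the bridge of that vertex.
\end{description}
For the extension in (F2), contract the union into a single vertex, and add spanning trees directed away from it and towards it.

\subsection{A 2-approximation in linear time}

Two unrelated networks may together spend three edges on an auxiliary vertex. We save one of them by letting the in-network reuse edges of the out-network.

\begin{lemma}\label{lem:piece}
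A nontrivial piece $J$ with block $B$ and $a$ auxiliary vertices has a certificate with at most $4(|B|-1)+2a$ edges, which can be computed in linear time.
\end{lemma}
\begin{proof}
Compute an out-network $N^+$. For each fork $p$ on $N^+$, choose an edge of $N^+$ that leaves $p$. This edge lies on a tree path to some terminal $t$, and by (F1) $t$ reaches $r$ without passing through $p$. So the edge is usable in $J^R(r)$. Prescribe all these edges, and compute an in-network $N^-$.

Charge each edge of $N^+$ to its head, and each edge of $N^-\setminus N^+$ to its tail. The root is not charged, and any other terminal is charged at most four times. Every auxiliary vertex is charged at most twice:
\begin{itemize}
\item A fork on $N^+$ has one entering edge. Because of its prescribed edge, it has at most one leaving edge in $N^-\setminus N^+$.
\item A funnel on $N^+$ has at most two entering edges in $N^+$, and its only leaving edge is in $N^+$.
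\item A vertex that is not on $N^+$ has at most two leaving edges in $N^-$.
\end{itemize}
The vertices on neither network have not been charged, and by (F2) they cost two edges each.
\end{proof}

Choose a vertex $s$ of $G$, in a nontrivial block if there is one. Root the tree of pieces at the piece in which $s$ is ordinary. In every other piece, the auxiliary vertex $z$ with $s\in V_z$ is the \emph{parent vertex}. We process the pieces top-down, and keep all edges selected so far.
\begin{description}
\item[Nontrivial pieces.] Select the certificate of Lemma~\ref{lem:piece}.
\item[Other pieces.] Let $z$ be the parent vertex. The certificate of the parent piece contains an edge that enters the twin of $z$ and an edge that leaves it. So an edge leaving $z$ and an edge entering $z$ have already been selected. Extend the former to a spanning tree directed away from $z$, and the latter to a spanning tree directed towards $z$. (In the root piece, take any two such trees rooted at $s$.)
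\end{description}

\begin{theorem}\label{thm:two}
A certificate with at most $2L-2$ edges, and at most $2L-4$ edges if $n'>0$, can be computed in $O(m+n)$ time. Hence \textsf{2EC-B} has a linear-time $2$-approximation algorithm. So does \textsf{2EC-B-C}, if the $2$-edge-connected components are given.
\end{theorem}
\begin{proof}
The selected edges form a certificate by~\eqref{eq:glue}. For a piece $J$, let $a_J$ be its number of auxiliary vertices. Let $w_J$ be its number of ordinary vertices, doubled if $J$ is nontrivial. Then $\sum_Jw_J=L$.

A nontrivial piece adds at most $2w_J+2a_J-4$ edges, by Lemma~\ref{lem:piece}. Any other piece has $w_J+a_J$ vertices. Unless it is the root, it adds at most $2(w_J+a_J-1)-2$ edges, which is the same quantity. If there are $h$ pieces then $\sum_Ja_J=2(h-1)$, so
\begin{equation}\label{eq:sum}
\sum_J(2w_J+2a_J-4)=2L+4(h-1)-4h=2L-4 .
\end{equation}
When $n'=0$ the root adds two more edges. The ratios follow from~\eqref{eq:lb} and Lemma~\ref{lem:condensed}.

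The work in each piece is linear in the size of its representation. The two edges inherited from the parent may have to be added to that representation. Their endpoints in $J$ are found in $O(a_J)$ time by ancestor tests in the tree of pieces.
\end{proof}

If the components are not given, they can be computed in $O(\min\{n^2,m^{3/2}\})$ time~\cite{HKL,CHILP}.

\begin{corollary}\label{cor:minimal}
Every minimal certificate has at most $2L-2$ edges, and at most $2L-4$ if $n'>0$. These bounds are attained for all possible $n$ and $n'$. Algorithms \textsf{Test2ECB-B}, \textsf{Hybrid-B}, \textsf{Test2ECB-BC} and \textsf{Hybrid-BC} of~\cite{GIPP} have approximation ratio $2$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:two} to a minimal certificate $H$. The result is a certificate of $G$ contained in $H$, so it equals $H$. The first two algorithms return a minimal certificate. The other two return a minimal certificate of the condensed graph together with $2$-approximate certificates of the components, so Lemma~\ref{lem:condensed} applies.

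For tightness, take an undirected tree on $n$ vertices and replace each edge by two opposite edges. If $n'\ge2$, also double all edges of a subtree on $n'$ vertices. No edge of this digraph can be deleted. It has $2n-2$ edges if $n'=0$, and $2n+2n'-4$ edges otherwise.
\end{proof}

As noted in~\cite{GIPP}, minimality alone gives nothing better than $2$. For example, the complete digraph has $\OPT=2n$, while the bidirected $K_{2,n-2}$ is a minimal certificate with $4n-8$ edges.

\subsection{Approximation ratio below 2}

We now work in polynomial time, and store all edges of every piece. We first refine the decomposition so that every nontrivial piece $J$ satisfies:
\begin{description}
\item[(R)] Every thin set of $J$ that contains no terminal is a single vertex.
\end{description}
To achieve this we split along violating sets as long as any exist. Each split shrinks $J$ and creates a piece with no ordinary vertices. To find a violating set, examine for each edge $e$ the set of vertices that are not reachable from $r$ in $J\setminus e$, and the set of vertices that cannot reach $r$.

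By (R), the bridge of a fork cannot start at another fork, since the two would form an in-thin set. Likewise, the bridge of a funnel cannot end at another funnel. So there are two kinds of auxiliary vertices in $J$. An \emph{attached} fork or funnel has a terminal at the other end of its bridge. The remaining ones form disjoint pairs, each consisting of a funnel $q$ and a fork $p$ with common bridge $(q,p)$. We call such a pair a \emph{bottleneck}. An edge \emph{enters} the bottleneck if it enters $q$, and \emph{leaves} it if it leaves $p$.

Given an out-network $N^+$ and an in-network $N^-$ of $J$, let $\pi_J$ be the number of attached funnels on $N^+$ plus the number of attached forks on $N^-$. If an attached funnel lies on $N^+$, then its bridge is one of the two edges of $N^+$ that enter some terminal. So the funnel is used by only one of the two trees, and exactly one edge of $N^+$ enters it.

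We construct two certificates. One is small when there are many bottlenecks or $\sum_J\pi_J$ is large, and the other is small in the opposite case.

\subsubsection{Saving edges at bottlenecks}

\begin{lemma}\label{lem:refined}
Let $J$ be a nontrivial piece that satisfies (R), with block $B$, $a$ auxiliary vertices and $\gamma$ bottlenecks. Given any networks $N^+$ and $N^-$, we can compute in polynomial time a certificate of $J$ with at most $4(|B|-1)+2a-\pi_J-\gamma/3$ edges.
\end{lemma}
\begin{proof}
Let $F$ consist of the bridges of all auxiliary vertices, the edges of $N^+$ that enter terminals or attached funnels, and the edges of $N^-$ that leave terminals or attached forks. Exactly $2(|B|-1)$ edges of $N^+$ enter terminals. They include one bridge for each edge of $N^+$ that enters an attached funnel. The same holds for $N^-$ by symmetry, so
\[
|F|\le 4(|B|-1)+a-\gamma .
\]

Obtain $J^+$ from $J$ by deleting every edge outside $N^+$ that enters a terminal or an attached funnel. Obtain $J^-$ by deleting every edge outside $N^-$ that leaves a terminal or an attached fork. Then
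\begin{equation}\label{eq:ends}
\text{every edge of $J^+\setminus F$ enters a bottleneck, and every edge of $J^-\setminus F$ leaves one.}
\end{equation}
Choose an inclusion-minimal edge set $K$, disjoint from $F$, with the following property. For every terminal $t\ne r$, the graph $H^+=(F\cup K)\cap J^+$ has two edge-disjoint paths from $r$ to $t$, and $H^-=(F\cup K)\cap J^-$ has two edge-disjoint paths from $t$ to $r$. We find $K$ by greedy deletions from $(N^+\cup N^-)\setminus F$.

Let $K^+$ be the edges of $K$ that are out-critical in $H^+$, and let $K^-$ be those that are in-critical in $H^-$. By minimality $K=K^+\cup K^-$. Take an out-network $M^+$ of $H^+$ and an in-network $M^-$ of $H^-$. They contain $K^+$ and $K^-$, respectively. Let $\Gamma$ be the set of bottlenecks on $M^+\cup M^-$, and let $g=|\Gamma|$. We will show that $|K|\le 8g/3$.

Let $U\subseteq\Gamma$ be the bottlenecks entered by two edges of $K^+$, and let $U'\subseteq\Gamma$ be those left by two edges of $K^-$. By~\eqref{eq:ends} and Lemma~\ref{lem:critical},
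\begin{equation}\label{eq:easy}
|K^+|\le g+|U|,\qquad |K^-|\le g+|U'| .
\end{equation}

We claim that every edge $f=(x,q)$ of $M^-$ that enters a bottleneck of $U$ belongs to $K^+$. Edge $f$ lies on a simple path of $M^-$ from a terminal to $r$. Let $t$ be the last terminal before $f$ on this path. The subpath from $t$ to $q$ enters no terminal, and hence no attached funnel, so it lies in $H^+$. By (F1), $H^+$ also has a path from $r$ to $t$ that avoids $q$. So $f$ is usable in $H^+$, and the claim follows from Lemma~\ref{lem:critical}. In particular $f\notin F$, so by~\eqref{eq:ends} $f$ leaves a bottleneck of $\Gamma$.

Write $M^-=R_1\cup R_2$, where $R_i$ is the union of the paths from the terminals to $r$ in the $i$th tree. Let $W$ be the set of vertices of the bottlenecks in $U$. Let $c_i$ be the number of edges of $R_i$ that enter $W$ from outside. By the claim, these edges belong to $K^+$ and leave bottlenecks of $\Gamma\setminus U$. Every edge of $R_i$ that leaves $W$ is the first exit from $W$ after one of these $c_i$ edges, because $W$ contains no terminal. Since $R_i$ has outdegree at most one, at most $c_i$ of its edges leave $W$.

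Now consider the edges of $K^-\setminus K^+$ in $R_i$. Each leaves a bottleneck of $\Gamma$, and by the claim none has its head in $W$. So at most $c_i$ of them leave bottlenecks of $U$. At most $g-|U|-c_i$ of them leave bottlenecks of $\Gamma\setminus U$, since each of those has at most one leaving edge in $R_i$ and $c_i$ of these edges are in $K^+$. Summing over $i=1,2$ gives $|K^-\setminus K^+|\le2(g-|U|)$. With~\eqref{eq:easy} and symmetry we obtain
\[
|K|\le 3g-|U|,\qquad |K|\le 3g-|U'|,\qquad |K|\le 2g+|U|+|U'| .
\]
The sum of these inequalities is $3|K|\le8g$.

Each terminal other than $r$ has only two entering edges in $J^+$, and $M^+$ uses both. So every attached funnel on $N^+$ is also on $M^+$. Likewise every attached fork on $N^-$ is on $M^-$. Thus $M^+\cup M^-$ misses at most $a-\pi_J-2g$ vertices, and their bridges are in $F$. By (F2) we get a certificate of size at most
\[
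|F|+|K|+a-\pi_J-2g\ \le\ 4(|B|-1)+2a-\pi_J-\gamma+2g/3 .
\]
The lemma follows since $g\le\gamma$.
\end{proof}

\subsubsection{Saving edges with a matching}

Root the tree of pieces at the piece of $s$, as before. Let $k$ be the number of nontrivial blocks. A bottleneck is \emph{outer} if it contains the parent vertex of its piece, and \emph{inner} otherwise. Let $\gamma_1$ and $\gamma_2$ be the total numbers of inner and outer bottlenecks, so $\gamma_2\le k$.

Let $E_0$ be the set of bridges of the inner bottlenecks. If $(x,y)\in E$ is such a bridge in $J$, then $J$ is the nearest common ancestor of the pieces in which $x$ and $y$ are ordinary. Hence $|E_0|=\gamma_1$.

Compute the two orders of Section~\ref{sec:prelim} for $G(s)$, and the two orders for $G^R(s)$. For a pair $i,j\in\{1,2\}$ we make the following $n-1$ \emph{in-choices}:
\begin{itemize}
\item[(a)] for each block that does not contain $s$, an $i$-forward edge of $G(s)$ that enters the first vertex of the block in $<_i$;
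\item[(b)] for each terminal $t\ne r$ of each nontrivial piece $J$, an edge that enters $t$ and is usable in $J(r)$.
\end{itemize}
We make $n-1$ \emph{out-choices} in the same way in the reverse graphs, using order $j$. By the \emph{in-choice of a vertex} we mean choice (a) if the vertex forms a trivial block, and choice (b) otherwise. The roots of the nontrivial blocks have none, and neither does $s$ if its block is trivial. The same convention applies to out-choices.

An edge $(u,v)\notin E_0$ is \emph{eligible} for $(i,j)$ if it is allowed both as the in-choice of $v$ and as the out-choice of $u$. A \emph{matching} is a set of edges with distinct heads and distinct tails. By bipartite matching, we compute a largest matching $A$ of eligible edges over the four pairs $(i,j)$.

\begin{lemma}\label{lem:matching}
$4|A|\ge 2L-\OPT-4k-2-\gamma_1$.
\end{lemma}
\begin{proof}
Let $H^*$ be an optimal certificate. We form a set $I^+$ of its edges. For each vertex $v\ne s$ in a trivial block, take the edge that enters $v$ in a fixed spanning tree of $H^*(s)$. This edge is usable in $G(s)$. For each terminal $t\ne r$ of a nontrivial piece $J$, take the last edges of two edge-disjoint simple paths from $r$ to $t$ in the image of $H^*$. These edges are usable in $J(r)$. Then
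\[
|I^+|\ge(n-n'-1)+2(n'-k)=L-2k-1 .
\]
Form $I^-$ symmetrically, and let $I=(I^+\cap I^-)\setminus E_0$. Since $I^+\cup I^-$ has at most $\OPT$ edges, $|I|\ge2L-4k-2-\OPT-\gamma_1$.

Choose $i$ and $j$ independently and uniformly. By Lemma~\ref{lem:orders}, an edge of $I$ with $\ell$ endpoints in trivial blocks is eligible with probability at least $2^{-\ell}$. If it is eligible, give it weight $1$ when $\ell=2$, and weight $1/2$ otherwise. In $I$, a vertex of a trivial block has indegree and outdegree at most one, and a terminal has indegree and outdegree at most two. So the weights form a fractional matching, and its expected value is at least $|I|/4$. The lemma follows from the integrality of the bipartite matching polytope.
\end{proof}

Fix the pair $(i,j)$ that gave $A$. Use each edge of $A$ as the in-choice of its head and as the out-choice of its tail, and make the remaining choices arbitrarily. Let $S$ be the set of chosen edges. It has the following property, as well as the symmetric one for out-choices.
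\begin{description}
\item[(S)] If $X$ is a nonempty union of blocks and $s\notin X$, then some in-choice enters the first vertex of $X$ in $<_i$ from an earlier vertex.
\end{description}
Indeed, the first vertex of $X$ is also first in its own block, so choice (a) applies to it.

\begin{lemma}\label{lem:first}
In polynomial time we can compute networks $N^+,N^-$ for every nontrivial piece, and a certificate $H_1$ of $G$, such that, with $\pi=\sum_J\pi_J$,
\[
|H_1|\le 2L-\tfrac14(2L-\OPT)+\pi+\tfrac54\gamma_1+3\gamma_2 .
\]
\end{lemma}
\begin{proof}
Let $x$ be an auxiliary vertex that is not a parent vertex. By (S) applied to $V_x$, its bridge is an in-choice if $x$ is a fork, and an out-choice if $x$ is a funnel. Twins have the same bridge, so $S$ contains the bridges of all auxiliary vertices. Moreover, every edge of $E_0$ is both an in-choice and an out-choice. The same is true of $A$, which is disjoint from $E_0$. Hence
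\begin{equation}\label{eq:S}
|S|\le2(n-1)-\gamma_1-|A| .
\end{equation}

Consider a nontrivial piece $J$ and an inner bottleneck $(q,p)$ of $J$. By (S), some $f\in S$ enters the first vertex of $V_q$ from an earlier vertex. Every vertex of $V_p$ is dominated in $G(s)$ by the tail of the bridge, which lies in $V_q$. So $f$ does not start in $V_p$. That is, in $J$ we have $f=(x,q)$ with $x\neq p$. This edge is usable in $J(r)$. Otherwise the vertices not reachable from $r$ in $J\setminus(q,p)$ would include both $p$ and $x$, contrary to (R).

Prescribe these edges $f$ together with the choices (b), and compute an out-network $N^+$ of $J$. We count the edges of $N^+\setminus S$ by their heads. There is at most one for each terminal other than $r$, for each attached funnel on $N^+$, and for each inner bottleneck. There are at most two for an outer bottleneck, and none for a fork. Compute $N^-$ symmetrically. Let $H_1$ be the union of $S$ and all these networks. Then
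\[
|H_1|\le|S|+2(n'-k)+\pi+2\gamma_1+4\gamma_2 .
\]
By~\eqref{eq:S} and Lemma~\ref{lem:matching}, this is at most $2L-\frac14(2L-\OPT)+\pi+\frac54\gamma_1+4\gamma_2-k$. The stated bound follows since $\gamma_2\le k$.

It remains to check that $H_1$ is a certificate. The networks make each block $2$-edge-connected in its piece. By~\eqref{eq:glue}, we only need the image of $H_1$ in each piece $J$ to be strongly connected. Partition $V$ into the sets $V_x$ of the auxiliary vertices of $J$ and the block of $J$, if there is one. Order these parts by their first vertices in $<_i$. By (S), every part other than the part of $s$ is entered by an edge of $S$ from an earlier part. So every part is reachable from the part of $s$. By symmetry, every part reaches it. Each part is a single vertex of $J$ or a set of vertices that are mutually reachable in the image, so the image is strongly connected.
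\end{proof}

We now combine the two constructions.

\begin{theorem}\label{thm:below}
There is a deterministic polynomial-time algorithm that computes a certificate with at most $(36L+\OPT)/19$ edges. Hence \textsf{2EC-B} and \textsf{2EC-B-C} can both be approximated within ratio $37/19$.
\end{theorem}
\begin{proof}
Compute $H_1$ and the networks of Lemma~\ref{lem:first}. Then run the top-down algorithm of Theorem~\ref{thm:two} on the same decomposition, but in the nontrivial pieces use Lemma~\ref{lem:refined} with these networks. Let $H_2$ be the resulting certificate.

Compared with the count in~\eqref{eq:sum}, Lemma~\ref{lem:refined} saves $\pi+(\gamma_1+\gamma_2)/3$ edges. Each piece with an outer bottleneck saves one more, because the bridge of its parent vertex was already selected for the parent piece. So
\[
|H_2|\le2L-\pi-\tfrac13\gamma_1-\tfrac43\gamma_2 .
\]
We return the smaller of $H_1$ and $H_2$. By Lemma~\ref{lem:first},
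\begin{align*}
4|H_1|+15|H_2|&\le 36L+\OPT+(4\pi+5\gamma_1+12\gamma_2)-(15\pi+5\gamma_1+20\gamma_2)\\
&\le 36L+\OPT .
\end{align*}
The ratios follow from~\eqref{eq:lb} and Lemma~\ref{lem:condensed}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Ratio $2$ is the limit both for arbitrary minimal certificates and for any analysis that uses only the lower bound $n+n'$. Theorem~\ref{thm:below} shows that it is not the limit for the problems themselves.

We do not expect $37/19$ to be optimal. A natural target is $3/2$, the ratio obtained in~\cite{GIPP} when only the components must be kept, and we have not been able to reach it. Two steps of our analysis may have room for improvement: the bound $|K|\le8g/3$ in Lemma~\ref{lem:refined}, and the factor $4$ in Lemma~\ref{lem:matching}. It also remains open whether a ratio below $2$ can be achieved in linear time, and whether similar bounds hold for the $2$-vertex-connected blocks.

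\begin{thebibliography}{99}

\bibitem{BCR} S.~Baswana, K.~Choudhary, and L.~Roditty. Fault tolerant reachability for directed graphs. In \emph{Proc. DISC}, 2015.

\bibitem{BGKRTW} A.~L. Buchsbaum, L.~Georgiadis, H.~Kaplan, A.~Rogers, R.~E. Tarjan, and J.~R. Westbrook. Linear-time algorithms for dominators and other path-evaluation problems. \emph{SIAM J. Comput.}, 38(4):1533--1573, 2008.

\bibitem{CHILP} S.~Chechik, T.~D. Hansen, G.~F. Italiano, V.~Loitzenbauer, and N.~Parotsidis. Faster algorithms for computing maximal 2-connected subgraphs in sparse directed graphs. In \emph{Proc. SODA}, 2017.

\bibitem{CT} J.~Cheriyan and R.~Thurimella. Approximating minimum-size $k$-connected spanning subgraphs via matching. \emph{SIAM J. Comput.}, 30(2):528--560, 2000.

\bibitem{GIK} L.~Georgiadis, G.~F. Italiano, and A.~Karanasiou. Approximating the smallest 2-vertex-connected spanning subgraph via low-high orders. In \emph{Proc. SEA}, pages 9:1--9:16, 2017.

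\bibitem{2ECB} L.~Georgiadis, G.~F. Italiano, L.~Laura, and N.~Parotsidis. 2-edge connectivity in directed graphs. In \emph{Proc. SODA}, pages 1988--2005, 2015.

\bibitem{GIPP} L.~Georgiadis, G.~F. Italiano, C.~Papadopoulos, and N.~Parotsidis. Approximating the smallest spanning subgraph for 2-edge-connectivity in directed graphs. In \emph{Proc. ESA}, 2015. Full version: arXiv:1509.02841.

\bibitem{GIP} L.~Georgiadis, G.~F. Italiano, and N.~Parotsidis. Strong connectivity in directed graphs under failures, with applications. arXiv:1511.02913, 2015.

\bibitem{GT} L.~Georgiadis and R.~E. Tarjan. Dominator tree certification and divergent spanning trees. \emph{ACM Trans. Algorithms}, 12(1), 2016. Preprint: arXiv:1210.8303.

\bibitem{HY} M.~Hajiaghayi and C.~Yun. Breaking the $3/2$ barrier for minimum strongly connected spanning subgraphs. arXiv:2611.35563, 2026.

\bibitem{HKL} M.~Henzinger, S.~Krinninger, and V.~Loitzenbauer. Finding 2-edge and 2-vertex strongly connected components in quadratic time. In \emph{Proc. ICALP}, 2015.

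\bibitem{ILS} G.~F. Italiano, L.~Laura, and F.~Santaroni. Finding strong bridges and strong articulation points in linear time. \emph{Theoret. Comput. Sci.}, 447:74--84, 2012.

\bibitem{Jaberi} R.~Jaberi. Computing the 2-blocks of directed graphs. \emph{RAIRO Theor. Inform. Appl.}, 49(2):93--119, 2015.

\bibitem{LGS} B.~Laekhanukit, S.~Oveis Gharan, and M.~Singh. A rounding by sampling approach to the minimum size $k$-arc connected subgraph problem. In \emph{Proc. ICALP}, 2012.

\end{thebibliography}
\end{document}
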